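# A Change of Basis Proof of the Yang–Baxter Equation for Colored Fermionic Vertex Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this text we give a short proof of the Yang–Baxter equation for the fused $U_q\big(\widehat{\mathfrak{sl}}(1|n)\big)$ vertex weights of Aggarwal–Borodin–Wheeler, for every $n$ and with all parameters free. We show that these weights are transition coefficients between two families of monomials in an algebra of $q$-wedges. The two sides of the equation then compute the same coefficient of the same element. The argument uses no fusion, no continuation from integer spins, and no previously known formula for an $R$-matrix. With small changes it also covers $U_q\big(\widehat{\mathfrak{sl}}(m|n)\big)$.

## 1. Introduction

Solvable vertex models have become a standard source of identities for symmetric functions, and what makes such a model solvable is the Yang–Baxter equation. Aggarwal–Borodin–Wheeler [1] introduced an explicit four-parameter family of weights for paths of $n$ fermionic colors and proved this equation for them [1, Theorem 1.1.2]. This is the first of their main results, and the one on which their theory is built. It yields the symmetry and the Cauchy identities of their functions, which include the LLT polynomials, and it enters their formulas for Macdonald polynomials.

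The proof in [1] has three stages.

- The fusion procedure of Kulish–Reshetikhin–Sklyanin [10] is applied to the $R$-matrix of Bazhanov–Shadrikov [2]. After exchangeability and exclusion lemmas, this gives a Yang–Baxter equation for partition functions of $L\times M$ rectangles [1, Chapter 3].
- These partition functions are reduced, by a recursion, to the bosonic formula of Bosnjak–Mangazeev [3]; see [1, Chapter 4]. That formula is in turn derived from a solution of the tetrahedron equation.
- The outcome is continued analytically in $q^L$ and $q^M$ [1, Section 5.1].

We know of no other proof for these weights in full generality. A direct combinatorial proof for the degeneration that produces LLT polynomials was given by Corteel–Gitlin–Keating–Meza [5].

The purpose of this text is to replace all three stages, and their input from [3], by two facts about one quadratic algebra.

1. *Binomial formula*: A monomial in the algebra splits into two, with fully factored coefficients (Proposition 2.2). Splitting twice produces the fused weights, term by term.
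2. *Linear independence*: Products of such monomials are linearly independent, because at $q=1$ they are ordinary wedge products (Proposition 2.3).

Apart from textbook facts about permutations, the only result we quote is the classical $q$-Pfaff–Saalschütz sum. We do not revisit the applications to symmetric functions in [1].

Several of the ideas are borrowed. Realizing $R$-matrices as transition matrices, so that the Yang–Baxter equation becomes automatic, is the principle behind the weight functions of Tarasov–Varchenko [17] and the stable envelopes of Maulik–Okounkov [13]. Bykov–Zinn-Justin [4] used it to compute higher spin $\mathfrak{sl}_2$ weights. Closest in method is the work of Rosengren [16], who obtained $6j$-symbols by applying a generalized binomial theorem twice.

Our algebra is a variant of the $q$-wedge algebra of Kashiwara–Miwa–Stern [8], who also proved linear independence by setting $q=1$. Proposition 2.2 is a colored form of the noncommutative binomial formulas of Rosengren [15] and Povolotsky [14], and its coefficients are the colored $q$-Hahn weights of Kuniba–Mangazeev–Maruyama–Okado [11]. Factorizations of bosonic $R$-matrices into two operators, each exchanging one pair of parameters, appear in works of Derkachov [6], Bosnjak–Mangazeev [3], and Korotkikh [9]. What appears to be new is the exchange relation (Corollary 2.5), which locates the weights of [1] inside the $q$-wedge algebra, and the proof it provides.

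### 1.1. Fused Weights

Set $(w;q)_k=\prod_{j=0}^{k-1}(1-q^jw)$, $[k]!=(q;q)_k/(1-q)^k$, and $\binom{k+m}{k}_q=[k+m]!/([k]!\,[m]!)$. For $\mathbf X,\mathbf Y\in\mathbb Z^n$, write

$$|\mathbf X|=\sum_i X_i,\qquad \varphi(\mathbf X,\mathbf Y)=\sum_{i<j}X_iY_j .$$

Inequalities and minima of vectors are taken entrywise.

**Definition 1.1** ([1, Definition 1.1.1]). Let $\mathbf A,\mathbf B,\mathbf C,\mathbf D\in\{0,1\}^n$ and $\mathbf V=\min\{\mathbf A,\mathbf B,\mathbf C,\mathbf D\}$, and denote their sizes $|\mathbf A|,\ldots,|\mathbf V|$ by $a,b,c,d,v$. The *fused weight* is $0$ unless $\mathbf A+\mathbf B=\mathbf C+\mathbf D$, in which case it is

$$
\begin{aligned}
W_\zeta(\mathbf A,\mathbf B;\mathbf C,\mathbf D\mid r,s)&=(-1)^v\zeta^{d-b}r^{2c-2a}s^{2d}q^{\varphi(\mathbf D-\mathbf V,\mathbf C)+\varphi(\mathbf V,\mathbf A)-av+cv}\frac{(q^{1-v}r^{-2}\zeta;q)_v}{(q^{-v}s^2r^{-2}\zeta;q)_v}\frac{(r^2;q)_d}{(r^2;q)_b}\\
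&\quad\times\sum_{\mathbf P}\frac{(q^{-v}s^2r^{-2}\zeta;q)_{c-p}\,(q^vr^2\zeta^{-1};q)_p\,(\zeta;q)_{b-p-v}}{(s^2\zeta;q)_{c+d-p-v}}(q^{-v}r^{-2}\zeta)^pq^{\varphi(\mathbf B-\mathbf D-\mathbf P,\mathbf P)}.
\end{aligned}\tag{1.1}
$$

Here $\mathbf P$ ranges over integer vectors with $\mathbf 0\le\mathbf P\le\min\{\mathbf B,\mathbf C\}-\mathbf V$, and $p=|\mathbf P|$.

**Theorem 1.2** ([1, Theorem 1.1.2]). *For any $n\ge1$ and $\mathbf I_1,\mathbf J_1,\mathbf K_1,\mathbf I_3,\mathbf J_3,\mathbf K_3\in\{0,1\}^n$,*

$$
\begin{aligned}
&\sum W_{x/y}(\mathbf I_1,\mathbf J_1;\mathbf I_2,\mathbf J_2\mid r,s)\,W_{x/z}(\mathbf K_1,\mathbf J_2;\mathbf K_2,\mathbf J_3\mid r,t)\,W_{y/z}(\mathbf K_2,\mathbf I_2;\mathbf K_3,\mathbf I_3\mid s,t)\\
&=\sum W_{y/z}(\mathbf K_1,\mathbf I_1;\mathbf K_2,\mathbf I_2\mid s,t)\,W_{x/z}(\mathbf K_2,\mathbf J_1;\mathbf K_3,\mathbf J_2\mid r,t)\,W_{x/y}(\mathbf I_2,\mathbf J_2;\mathbf I_3,\mathbf J_3\mid r,s),
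\end{aligned}\tag{1.2}
$$

*with $\mathbf I_2,\mathbf J_2,\mathbf K_2$ summed over $\{0,1\}^n$. This is an identity of rational functions in $q,x,y,z,r,s,t$, so it holds at all complex values for which the weights are defined.*

We prove Theorem 1.2 in Section 2, assuming two propositions that are established in Sections 3 and 4. Section 5, which is not needed for Theorem 1.2, adds bosonic colors. Throughout, $\mathbb F_0=\mathbb C(x,y,z,r,s,t)$ and $\mathbb F=\mathbb F_0(q)$, and we abbreviate

$$x'=r^{-2}x,\qquad y'=s^{-2}y,\qquad z'=t^{-2}z .$$

## 2. Fused Weights as Transition Coefficients

In this section we introduce the algebra, state the two facts we need about it, and deduce Theorem 1.2.

### 2.1. An Algebra of $q$-Wedges

Let $\mathfrak s_k$ be the transposition of $k$ and $k+1$. It acts on polynomials in $u_1,\ldots,u_N$ by interchanging $u_k$ and $u_{k+1}$, and on words $\mathfrak c=(c_1,\ldots,c_N)$ by interchanging $c_k$ and $c_{k+1}$. On polynomials, define the Demazure–Lusztig operators [12]

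$$T_k=1-\frac{u_k-qu_{k+1}}{u_k-u_{k+1}}(1-\mathfrak s_k).$$

It is immediate that $T_kS=S$ if and only if $\mathfrak s_kS=S$, and that for such $S$ we have

$$T_k\big((u_k-qu_{k+1})S\big)=-q\,(u_k-qu_{k+1})S.\tag{2.1}$$

Consider the tensor algebra of $\mathbb F^n\otimes\mathbb F[u]$. It is generated by symbols $\theta_i(f)$, where $i\in\{1,\ldots,n\}$ is a color, that depend linearly on $f\in\mathbb F[u]$. For a word $\mathfrak c$ of $N$ colors and $F\in\mathbb F[u_1,\ldots,u_N]$, define $[\mathfrak c;F]$ by linearity in $F$ and

$$\big[\mathfrak c;f_1(u_1)\cdots f_N(u_N)\big]=\theta_{c_1}(f_1)\cdots\theta_{c_N}(f_N).$$

**Definition 2.1.** Let $\mathcal A$ be the quotient of this tensor algebra by the linear relations

$$[\mathfrak c;F]=[\mathfrak s_k\mathfrak c;T_kF]\qquad\text{if }c_k<c_{k+1},\tag{2.2}$$

$$[\mathfrak c;S]=0\qquad\text{if }c_k=c_{k+1}\text{ and }\mathfrak s_kS=S.\tag{2.3}$$

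These relations span a two-sided ideal, so $\mathcal A$ is an algebra.

Taking $F=S=f(u_1)f(u_2)$ shows that, for a fixed $f$, the elements $\theta_1(f),\ldots,\theta_n(f)$ commute and square to zero. Hence the monomials $\theta^{\mathbf X}(f)=\prod_i\theta_i(f)^{X_i}$, for $\mathbf X\in\mathbb Z_{\ge0}^n$, satisfy

$$\theta^{\mathbf X}(f)\,\theta^{\mathbf Y}(f)=\theta^{\mathbf X+\mathbf Y}(f);\qquad \theta^{\mathbf X}(f)=0\ \text{ unless }\mathbf X\in\{0,1\}^n.\tag{2.4}$$

For nonzero $\alpha,\beta,\gamma\in\mathbb F_0$ with $\alpha\ne\gamma$, set $\ell_\alpha=1-\alpha u$ and

$$\phi(k,m)=\Big(\frac\beta\gamma\Big)^{m}\frac{(\beta/\gamma;q)_k\,(\alpha/\beta;q)_m}{(\alpha/\gamma;q)_{k+m}};\qquad \Phi_{\alpha,\beta,\gamma}(\mathbf X,\mathbf Y)=q^{\varphi(\mathbf Y,\mathbf X)}\phi\big(|\mathbf X|,|\mathbf Y|\big).$$

**Proposition 2.2.** *For any $g\in\mathbb F[u]$ and $\mathbf B\in\{0,1\}^n$,*

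$$\theta^{\mathbf B}(g\ell_\beta)=\sum_{\substack{\mathbf X+\mathbf Y=\mathbf B\\ \mathbf X,\mathbf Y\ge\mathbf 0}}\Phi_{\alpha,\beta,\gamma}(\mathbf X,\mathbf Y)\,\theta^{\mathbf X}(g\ell_\alpha)\,\theta^{\mathbf Y}(g\ell_\gamma).$$

**Proposition 2.3.** *If $f_1,\ldots,f_e\in\mathbb F_0[u]$ are linearly independent, then the products $\theta^{\mathbf X_1}(f_1)\cdots\theta^{\mathbf X_e}(f_e)$, over $\mathbf X_1,\ldots,\mathbf X_e\in\{0,1\}^n$, are linearly independent over $\mathbb F$.*

### 2.2. The Exchange Relation

The following lemma only rewrites each summand of (1.1).

**Lemma 2.4.** *If $\mathbf A+\mathbf B=\mathbf C+\mathbf D$, then*

$$W_{x/y}(\mathbf A,\mathbf B;\mathbf C,\mathbf D\mid r,s)=\sum_{\mathbf V\le\mathbf K\le\min\{\mathbf B,\mathbf C\}}\Phi_{x,y,x'}(\mathbf K,\mathbf B-\mathbf K)\,\Phi_{x,x',y'}(\mathbf C-\mathbf K,\mathbf D).\tag{2.5}$$

*Proof.* Put $\zeta=x/y$, $\mathbf K=\mathbf P+\mathbf V$, and $k=p+v$. Since $b-d=c-a$, the summand in (2.5) equals

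$$q^{E}\,\zeta^{d-b}r^{2c-2a}s^{2d}(r^{-2}\zeta)^k\,\frac{(r^2\zeta^{-1};q)_k(\zeta;q)_{b-k}}{(r^2;q)_b}\cdot\frac{(s^2r^{-2}\zeta;q)_{c-k}(r^2;q)_d}{(s^2\zeta;q)_{c+d-k}},$$

where $E=\varphi(\mathbf D,\mathbf C)+\varphi(\mathbf B-\mathbf D-\mathbf K,\mathbf K)$.

We have $\varphi(\mathbf V,\mathbf V)=\binom v2$. Moreover, $\varphi(\mathbf X,\mathbf V)+\varphi(\mathbf V,\mathbf X)=|\mathbf X|v$ whenever $\mathbf X$ vanishes on the support of $\mathbf V$. This applies to $\mathbf X=\mathbf P$ and to $\mathbf X=\mathbf B-\mathbf D=\mathbf C-\mathbf A$, so

$$
\begin{aligned}
E&=\varphi(\mathbf D,\mathbf C)+\varphi(\mathbf C-\mathbf A,\mathbf V)+\varphi(\mathbf B-\mathbf D-\mathbf P,\mathbf P)-pv-\tbinom v2\\
&=\varphi(\mathbf D-\mathbf V,\mathbf C)+\varphi(\mathbf V,\mathbf A)-av+cv+\varphi(\mathbf B-\mathbf D-\mathbf P,\mathbf P)-pv-\tbinom v2 .
\end{aligned}
$$

Inserting this, together with

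$$
\begin{aligned}
q^{-\binom v2}(r^{-2}\zeta)^v(r^2\zeta^{-1};q)_k&=(-1)^v(q^{1-v}r^{-2}\zeta;q)_v\,(q^vr^2\zeta^{-1};q)_p,\\
(s^2r^{-2}\zeta;q)_{c-k}&=(q^{-v}s^2r^{-2}\zeta;q)_{c-p}\big/(q^{-v}s^2r^{-2}\zeta;q)_v,
\end{aligned}
$$

gives the term of (1.1) indexed by $\mathbf P$. ∎

**Corollary 2.5.** *For any $g\in\mathbb F[u]$ and $\mathbf A,\mathbf B\in\{0,1\}^n$,*

$$\theta^{\mathbf B}(g\ell_y)\,\theta^{\mathbf A}(g\ell_{x'})=\sum_{\mathbf C,\mathbf D\in\{0,1\}^n}W_{x/y}(\mathbf A,\mathbf B;\mathbf C,\mathbf D\mid r,s)\,\theta^{\mathbf C}(g\ell_x)\,\theta^{\mathbf D}(g\ell_{y'}).\tag{2.6}$$

*Proof.* By Proposition 2.2 with $(\alpha,\beta,\gamma)=(x,y,x')$ and by (2.4), the left side equals

$$\sum_{\mathbf K}\Phi_{x,y,x'}(\mathbf K,\mathbf B-\mathbf K)\,\theta^{\mathbf K}(g\ell_x)\,\theta^{\mathbf A+\mathbf B-\mathbf K}(g\ell_{x'}),$$

where only $\min\{\mathbf A,\mathbf B\}\le\mathbf K\le\mathbf B$ contributes. Expand the last factor by Proposition 2.2 with $(\alpha,\beta,\gamma)=(x,x',y')$, writing $(\mathbf X,\mathbf Y)=(\mathbf C-\mathbf K,\mathbf D)$. By (2.4), the two monomials in $g\ell_x$ merge into $\theta^{\mathbf C}(g\ell_x)$, which vanishes unless $\mathbf C\in\{0,1\}^n$. In that case $\min\{\mathbf A,\mathbf B\}=\mathbf V$, so the coefficient obtained for $\theta^{\mathbf C}(g\ell_x)\theta^{\mathbf D}(g\ell_{y'})$ is the right side of (2.5). ∎

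### 2.3. Proof of Theorem 1.2

*Proof of Theorem 1.2 Assuming Propositions 2.2 and 2.3.* Abbreviate $\langle\mathbf X\rangle_{\alpha,\beta}=\theta^{\mathbf X}(\ell_\alpha\ell_\beta)$, which is symmetric in $\alpha$ and $\beta$. We expand

$$\Theta=\langle\mathbf J_1\rangle_{y,z}\,\langle\mathbf I_1\rangle_{x',z}\,\langle\mathbf K_1\rangle_{x',y'}$$

in two ways, using (2.6) for pairs among $(x;r)$, $(y;s)$, $(z;t)$. Each line below records the choice of $g$, the resulting monomial, and the weight acquired. New states are summed over.

Applying (2.6) to the left, right, and left pair of factors gives

$$
\begin{array}{lll}
g=\ell_z: & \langle\mathbf I_2\rangle_{x,z}\langle\mathbf J_2\rangle_{y',z}\langle\mathbf K_1\rangle_{x',y'}, & W_{x/y}(\mathbf I_1,\mathbf J_1;\mathbf I_2,\mathbf J_2\mid r,s);\\
g=\ell_{y'}: & \langle\mathbf I_2\rangle_{x,z}\langle\mathbf K_2\rangle_{x,y'}\langle\mathbf J_3\rangle_{y',z'}, & W_{x/z}(\mathbf K_1,\mathbf J_2;\mathbf K_2,\mathbf J_3\mid r,t);\\
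g=\ell_x: & \langle\mathbf K_3\rangle_{x,y}\langle\mathbf I_3\rangle_{x,z'}\langle\mathbf J_3\rangle_{y',z'}, & W_{y/z}(\mathbf K_2,\mathbf I_2;\mathbf K_3,\mathbf I_3\mid s,t).
\end{array}
$$

Applying it instead to the right, left, and right pair gives

$$
\begin{array}{lll}
g=\ell_{x'}: & \langle\mathbf J_1\rangle_{y,z}\langle\mathbf K_2\rangle_{x',y}\langle\mathbf I_2\rangle_{x',z'}, & W_{y/z}(\mathbf K_1,\mathbf I_1;\mathbf K_2,\mathbf I_2\mid s,t);\\
g=\ell_y: & \langle\mathbf K_3\rangle_{x,y}\langle\mathbf J_2\rangle_{y,z'}\langle\mathbf I_2\rangle_{x',z'}, & W_{x/z}(\mathbf K_2,\mathbf J_1;\mathbf K_3,\mathbf J_2\mid r,t);\\
g=\ell_{z'}: & \langle\mathbf K_3\rangle_{x,y}\langle\mathbf I_3\rangle_{x,z'}\langle\mathbf J_3\rangle_{y',z'}, & W_{x/y}(\mathbf I_2,\mathbf J_2;\mathbf I_3,\mathbf J_3\mid r,s).
\end{array}
$$

We thus have two expansions of $\Theta$ in the monomials $\langle\mathbf K_3\rangle_{x,y}\langle\mathbf I_3\rangle_{x,z'}\langle\mathbf J_3\rangle_{y',z'}$. Their coefficients are the two sides of (1.2).

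The polynomials $\ell_x\ell_y$, $\ell_x\ell_{z'}$, $\ell_{y'}\ell_{z'}$ are linearly independent, since only the third is nonzero at $u=1/x$ and only the first is nonzero at $u=1/z'$. By Proposition 2.3 the monomials are linearly independent, so the coefficients agree. ∎

## 3. Proof of Proposition 2.2

In this section we reduce Proposition 2.2 to an identity in one commuting variable. The $q$-Pfaff–Saalschütz sum [7, (II.12)] states that, for any integer $b\ge0$,

$$\sum_{m=0}^b\frac{(\lambda;q)_m(\mu;q)_m(q^{-b};q)_m\,q^m}{(q;q)_m(\nu;q)_m(q^{1-b}\xi^{-1};q)_m}=\frac{(\nu/\lambda;q)_b(\nu/\mu;q)_b}{(\nu;q)_b(\xi;q)_b},\qquad \xi=\frac{\nu}{\lambda\mu}.$$

Take $(\lambda,\mu,\nu)=(\alpha/\beta,\gamma w,\alpha w)$, so that $\xi=\beta/\gamma$, and multiply by $(\nu;q)_b(\xi;q)_b/(\nu/\mu;q)_b$. Since

$$\frac{(\xi;q)_b(q^{-b};q)_m\,q^m}{(q;q)_m(q^{1-b}\xi^{-1};q)_m}=\binom bm_q\xi^m(\xi;q)_{b-m},$$

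the sum becomes

$$(\beta w;q)_b=\sum_{k+m=b}\binom bk_q\phi(k,m)\,(q^m\alpha w;q)_k\,(\gamma w;q)_m.\tag{3.1}$$

We say that a word has *content* $\mathbf X$ if each color $i$ occurs in it $X_i$ times. Let $\operatorname{inv}(\mathfrak c)$ be the number of pairs $j<k$ with $c_j>c_k$. We recall that the sum of $q^{\operatorname{inv}(\mathfrak c)}$ over words of content $\mathbf X$ is $[\,|\mathbf X|\,]!\big/\prod_i[X_i]!$.

*Proof of Proposition 2.2.* Let $b=|\mathbf B|$. For $F\in\mathbb F[u_1,\ldots,u_b]$ of degree at most one in each variable, define

$$\Lambda(F)=\sum_{\mathfrak c}q^{\operatorname{inv}(\mathfrak c)}\big[\mathfrak c;\,F\,g(u_1)\cdots g(u_b)\big];\qquad \rho(F)=F(q^{b-1}w,\ldots,qw,w),$$

where $\mathfrak c$ ranges over the words of content $\mathbf B$.

We claim that $\Lambda(F)$ depends only on $\rho(F)$. Let $S$ be a squarefree monomial containing neither $u_k$ nor $u_{k+1}$. Pair each word $\mathfrak c$ satisfying $c_k<c_{k+1}$ with $\mathfrak s_k\mathfrak c$, which has one more inversion. By (2.1) and (2.2), their contributions to $\Lambda\big((u_k-qu_{k+1})S\big)$ cancel. Hence

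$$\Lambda(u_kS)=q\,\Lambda(u_{k+1}S),\qquad\text{and clearly also}\qquad\rho(u_kS)=q\,\rho(u_{k+1}S).$$

Modulo the polynomials $(u_k-qu_{k+1})S$, every $F$ is a linear combination of $1,\ u_1,\ u_1u_2,\ \ldots,\ u_1\cdots u_b$. These have linearly independent images under $\rho$. So $\rho(F)=0$ implies $\Lambda(F)=0$, as claimed.

Now set

$$F=\prod_{j=1}^b(1-\beta u_j);\qquad F_k=\prod_{j=1}^k(1-\alpha u_j)\prod_{j=k+1}^b(1-\gamma u_j).$$

Then $\rho(F)=(\beta w;q)_b$ and $\rho(F_k)=(q^m\alpha w;q)_k(\gamma w;q)_m$, where $m=b-k$. The claim and (3.1) therefore give

$$\Lambda(F)=\sum_{k+m=b}\binom bk_q\phi(k,m)\,\Lambda(F_k).\tag{3.2}$$

Since the $\theta_i(g\ell_\beta)$ commute, $\Lambda(F)=[b]!\,\theta^{\mathbf B}(g\ell_\beta)$. To evaluate $\Lambda(F_k)$, group the words by the contents $\mathbf X$ and $\mathbf Y$ of their first $k$ and last $m$ letters. There are $\varphi(\mathbf Y,\mathbf X)$ inversions between these two parts, so

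$$\Lambda(F_k)=[k]!\,[m]!\sum_{\substack{\mathbf X+\mathbf Y=\mathbf B\\|\mathbf X|=k}}q^{\varphi(\mathbf Y,\mathbf X)}\,\theta^{\mathbf X}(g\ell_\alpha)\,\theta^{\mathbf Y}(g\ell_\gamma).$$

Dividing (3.2) by $[b]!$ yields the proposition. ∎

## 4. Proof of Proposition 2.3

In this section we prove linear independence by sorting the colors and then setting $q=1$. We begin with the braid relation for the $T_k$. It is well known [12], but we include the verification.

**Lemma 4.1.** *We have $T_kT_{k+1}T_k=T_{k+1}T_kT_{k+1}$.*

*Proof.* We may take $k=1$. Write $T_i=a_{i,i+1}+b_{i,i+1}\mathfrak s_i$, where $a_{ij}=(q-1)/(u_i/u_j-1)$ and $b_{ij}=1-a_{ij}$, and expand both sides over $\mathfrak S_3$. On either side, the coefficients of $\mathfrak s_1\mathfrak s_2\mathfrak s_1$, $\mathfrak s_1\mathfrak s_2$, and $\mathfrak s_2\mathfrak s_1$ are $b_{12}b_{13}b_{23}$, $b_{12}b_{13}a_{23}$, and $a_{12}b_{13}b_{23}$.

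Since $a_{ij}+a_{ji}=1-q$, the coefficients of $\mathfrak s_1$ and $\mathfrak s_2$ in the difference are $b_{12}\Delta$ and $-b_{23}\Delta$, where

$$\Delta=a_{12}a_{23}-a_{13}(a_{12}+a_{23}+q-1).$$

This vanishes because $\frac1{X-1}+\frac1{Y-1}+1=\frac{XY-1}{(X-1)(Y-1)}$. The difference is therefore multiplication by a function. It annihilates the constant $1$, so it is zero. ∎

Also, $T_j$ and $T_k$ commute if $|j-k|>1$. So the product $T_\sigma=T_{k_1}\cdots T_{k_l}$ does not depend on the reduced word $\sigma=\mathfrak s_{k_1}\cdots\mathfrak s_{k_l}$. In particular,

$$T_{\sigma\mathfrak s_k}=T_\sigma T_k\ \text{ if }\sigma(k)<\sigma(k+1);\qquad T_{\mathfrak s_m\sigma}=T_mT_\sigma\ \text{ if }\sigma^{-1}(m)<\sigma^{-1}(m+1).\tag{4.1}$$

Here $\sigma\in\mathfrak S_N$ sends $u_j$ to $u_{\sigma(j)}$, and it moves the letter in position $j$ of a word to position $\sigma(j)$.

*Proof of Proposition 2.3.* The algebra $\mathcal A$ is graded by content, so we may fix $\mathbf M=\mathbf X_1+\cdots+\mathbf X_e$. Let $N=|\mathbf M|$, let $\mathfrak d$ be the non-increasing word of content $\mathbf M$, and let $G\subseteq\mathfrak S_N$ be its stabilizer. For a word $\mathfrak c$ of content $\mathbf M$, let $\sigma_{\mathfrak c}$ be the permutation that sorts $\mathfrak c$ into $\mathfrak d$ while keeping equal letters in their order. On the part of the tensor algebra with content $\mathbf M$, define the linear map

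$$\pi[\mathfrak c;F]=\Omega\,T_{\sigma_{\mathfrak c}}F,\qquad\text{where}\quad\Omega=\sum_{\tau\in G}\operatorname{sgn}(\tau)\,\tau .$$

Let us check that $\pi$ descends to $\mathcal A$. Suppose first that $c_k<c_{k+1}$, and put $\sigma=\sigma_{\mathfrak s_k\mathfrak c}$. Then $\sigma(k)<\sigma(k+1)$ and $\sigma_{\mathfrak c}=\sigma\mathfrak s_k$. By (4.1), $T_{\sigma_{\mathfrak c}}=T_\sigma T_k$, so $\pi$ respects (2.2).

Suppose next that $c_k=c_{k+1}$, and put $\sigma=\sigma_{\mathfrak c}$ and $m=\sigma(k)$. Then $\sigma(k+1)=m+1$, so $\sigma\mathfrak s_k=\mathfrak s_m\sigma$ with $\mathfrak s_m\in G$. By (4.1),

$$T_\sigma T_k=T_mT_\sigma.\tag{4.2}$$

If $\mathfrak s_kS=S$, it follows that $T_\sigma S$ is fixed by $T_m$. It is then fixed by $\mathfrak s_m$ and annihilated by $\Omega$. So $\pi$ respects (2.3).

The image under $\pi$ of $\theta^{\mathbf X_1}(f_1)\cdots\theta^{\mathbf X_e}(f_e)$ has coefficients in $\mathbb F_0[q]$. At $q=1$ we have $T_\sigma=\sigma$. Identifying $\mathbb F_0[u_1,\ldots,u_N]$ with $\mathbb F_0[u]^{\otimes N}$, this image therefore becomes

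$$\omega_n\otimes\cdots\otimes\omega_1,\qquad\text{where}\quad\omega_i=\bigwedge_{j:\,(\mathbf X_j)_i=1}f_j .$$

These tensors are linearly independent, because the $f_j$ are. Any linear relation over $\mathbb F$ among the monomials could be scaled so that its coefficients lie in $\mathbb F_0[q]$ and do not all vanish at $q=1$. Applying $\pi$ and setting $q=1$ would then give a contradiction. ∎

This completes the proof of Theorem 1.2.

## 5. Bosonic Colors

In this section we extend the argument to the $U_q\big(\widehat{\mathfrak{sl}}(m|n)\big)$ weights treated in [1, Proposition 3.2.4 and Theorem 4.3.2].

Fix $h\in\{0,1,\ldots,n\}$, call the colors $1,\ldots,h$ *bosonic*, and let the states range over $\mathcal S=\mathbb Z_{\ge0}^h\times\{0,1\}^{n-h}$. Define $W$ by (1.1), but with $V_i=0$ for $i\le h$ and with the summand multiplied by

$$\prod_{i=1}^h\binom{B_i}{P_i}_q\binom{C_i+D_i-P_i}{D_i}_q .$$

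For $r^2=q^{-L}$ and $s^2=q^{-M}$, with $b,d\le L$ and $a,c\le M$, this is the formula of [1, Theorem 4.3.2] for $U_q\big(\widehat{\mathfrak{sl}}(h+1|n-h)\big)$, written out in full. The case $h=n$ is the formula quoted there from [3].

**Theorem 5.1.** *These weights satisfy (1.2), with all states in $\mathcal S$. If $(r^2,s^2,t^2)=(q^{-L},q^{-M},q^{-N})$ for positive integers $L,M,N$, then (1.2) also holds with all states restricted by $|\mathbf J_i|\le L$, $|\mathbf I_i|\le M$, and $|\mathbf K_i|\le N$.*

*Proof.* When $c_k=c_{k+1}$ is bosonic, replace the relation (2.3) by

$$[\mathfrak c;F]=[\mathfrak c;T_kF].\tag{5.1}$$

Then (2.4) holds with $\mathcal S$ in place of $\{0,1\}^n$. We check that both propositions extend.

In the proof of Proposition 2.2, a word of content $\mathbf B\in\mathcal S$ may now have $c_k=c_{k+1}$, and this color is then bosonic. By (2.1) and (5.1), such a word contributes $0$ to $\Lambda\big((u_k-qu_{k+1})S\big)$. So (3.2) still holds. The expression for $\Lambda(F)$ is now divided by $\prod_i[B_i]!$, and each term of $\Lambda(F_k)$ by $\prod_i[X_i]!\,[Y_i]!$. Hence Proposition 2.2 holds with $\Phi(\mathbf X,\mathbf Y)$ multiplied by $\prod_{i\le h}\binom{X_i+Y_i}{X_i}_q$.

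In the proof of Proposition 2.3, write $G=G_{\mathrm b}\times G_{\mathrm f}$, where the factors permute the bosonic and the fermionic positions of $\mathfrak d$. Take

$$\Omega=\Big(\sum_{\tau\in G_{\mathrm b}}q^{-\operatorname{inv}(\tau)}T_\tau\Big)\Big(\sum_{\tau\in G_{\mathrm f}}\operatorname{sgn}(\tau)\,\tau\Big),$$

a product of commuting operators. If $\mathfrak s_m\in G_{\mathrm b}$, the first factor is divisible on the right by $T_m+q$, and (2.1) gives $(T_m+q)(T_m-1)=0$. Thus $\Omega T_m=\Omega$, and by (4.2) the map $\pi$ respects (5.1). The images of the monomials have coefficients in $\mathbb F_0[q,q^{-1}]$. At $q=1$, the factor $\omega_i$ for $i\le h$ becomes the symmetrized product of the $f_j$ with multiplicities $(\mathbf X_j)_i$. So Proposition 2.3 holds for $\mathbf X_j\in\mathcal S$.

Sections 2.2 and 2.3 now apply, with $\mathcal S$ in place of $\{0,1\}^n$ and with the bosonic entries of $\min\{\mathbf A,\mathbf B\}$ replaced by $0$. This proves the first statement.

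For the second, expand the left side of (2.6), with $g=1$, in the opposite order. First split $\theta^{\mathbf A}(\ell_{x'})$ using $(\alpha,\beta,\gamma)=(y,x',y')$, and then split the merged monomial in $\ell_y$ using $(x,y,y')$. Proposition 2.3 gives

$$W_{x/y}(\mathbf A,\mathbf B;\mathbf C,\mathbf D\mid r,s)=\sum_{\mathbf V\le\mathbf K\le\min\{\mathbf A,\mathbf D\}}\Phi_{y,x',y'}(\mathbf A-\mathbf K,\mathbf K)\,\Phi_{x,y,y'}(\mathbf C,\mathbf D-\mathbf K).\tag{5.2}$$

Let $\mathcal O=\mathbb C[q,\zeta^{\pm1},r^{\pm1},s^{\pm1}]$. By (2.5) and (5.2),

$$(s^2\zeta;q)_{a+b}\,W_\zeta(\mathbf A,\mathbf B;\mathbf C,\mathbf D\mid r,s)\ \in\ \frac{(r^2;q)_d}{(r^2;q)_b}\,\mathcal O\ \cap\ \frac{(s^2;q)_c}{(s^2;q)_a}\,\mathcal O .$$

The two denominators are coprime, so the left side lies in $\mathcal O$. We may therefore specialize $r,s,t$ in (1.2). Moreover, the weight vanishes at $r^2=q^{-L}$ if $b\le L<d$, and at $s^2=q^{-M}$ if $a\le M<c$. Hence, if $\mathbf J_1,\mathbf I_1,\mathbf K_1$ obey the stated bounds, every term of (1.2) in which $\mathbf J_2$, $\mathbf I_2$, or $\mathbf K_2$ violates them is zero. ∎
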